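# Finite Temperature Fractional Quantum Hall Effect with Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\nu=1/3$ fractional quantum Hall effect survives at nonzero temperature in an arbitrarily large disordered sample. The model is Haldane's pseudopotential Hamiltonian, perturbed by any weak bounded impurity potential and any weak short-range interaction. Throughout the zero-temperature plateau, the filling, the entropy density and spatial averages of local observables differ from their ground-state values by terms exponentially small in $1/T$, uniformly in the area. For an exponentially slow switching of the field, the Kubo conductivity is $e^2/3h$ with exponentially small error. We also determine the activation energy of the thermal carriers up to terms of the order of the disorder, and we bound the absorption inside the gap. The proofs build on recent zero-temperature operator inequalities.

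*Introduction* — The fractional quantum Hall effect (FQHE) is explained by a gapped ground state [1], but it is observed at $T>0$. A gap alone does not connect the two. At fixed $T$ the weight of the ground state vanishes as the sample grows, and one must control states of extensive energy.

Zhang [2] studied this problem in a one-loop fermion Chern-Simons theory without impurities. He found the Hall conductance and the quasi-particle charge and statistics to be independent of $T$, and he found new low-lying branches of collective modes. He noted that the accuracy of the quantization cannot be settled without scattering. Other finite-temperature treatments model the quasi-particles as a gas with exclusion statistics [3,4], use virial expansions [5], or diagonalize small systems [6].

The rigorous results we know of concern $T=0$. The gap of Haldane's Hamiltonian [7] was proved in Ref. [8] and improved in Ref. [9]. The closest work is Ref. [10], which shows that the gap at fixed particle number survives weak bounded disorder. The Hall index of the Laughlin state on a thin cylinder was computed in Ref. [11].

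In this paper we treat temperature, impurities and interactions together, with bounds that are uniform in the system size. Compared with Ref. [2], we include scattering and make no saddle-point or loop approximation, but we cover only $\nu=1/3$ and short-range forces. Compared with Ref. [10], whose estimates we use, we pass from the ground state to the Gibbs state and to transport. The main results are Theorems 1 and 2.

*Approach* — We set $\hbar=e=k_B=1$ and take the magnetic length as the unit of distance. Spinless electrons occupy the lowest Landau level of a sphere with $q=3(N-1)$ flux quanta and radius $R=\sqrt{q/2}$. We work on the whole Fock space, with number operator $\hat N$.

Let $c_x$ annihilate the normalized coherent orbital at $x$, and let $n_x=c_x^\dagger c_x$. A potential $f$ acts as

$$Q_f=\frac{q+1}{2\pi q}\int f(x)\,n_x\,dx ,\qquad Q_1=\hat N .$$

Haldane's Hamiltonian is $H_0=\sum_{i<j}P_{ij}$, where $P_{ij}$ projects on relative angular momentum one. Equivalently,

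$$H_0=\frac{2q-1}{2\pi q}\int B_x^\dagger B_x\,dx ,$$

where $B_x$ removes a pair from the two lowest orbitals around $x$.

The zero modes with $n$ electrons contain $h=3(N-n)\ge0$ quasi-holes and span a space of dimension $\binom{n+h}{n}$ ([10], Sec. 2). For $n=N$ the only zero mode is the rotation-invariant Laughlin state $\Omega$.

To measure locality, put

$$\|A\|_{x,l}=\|A\|+\sup_y\,(1+|x-y|)^l\big(\|[A,c_y]\|+\|[A,c_y^\dagger]\|\big),$$

with $|x-y|$ the geodesic distance. An *interaction* is an operator $A=\int A_x\,dx$ with specified Hermitian, number-conserving terms, such that every $\|A\|_l=\sup_x\|A_x\|_{x,l}$ is bounded uniformly in $q$. Our Hamiltonian is

$$H=H_0+\lambda W ,$$

where $W$ is any interaction. For example, $W$ may be the sum of an arbitrary impurity potential $Q_V$ with $|V|\le1$ and a bounded pair potential that decays faster than every power.

Throughout, $q$ is large and $|\lambda|$ is below a fixed threshold. The positive constants $c,C,k,l$ may change from line to line. They depend on the bounds for $W$ and for the probes, but never on $q$, $T$, the chemical potential or the impurity configuration.

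The tight frame of Ref. [10], Sec. 3, embeds the Landau level in a lattice fermion system of bounded density. The norms above are equivalent to the usual lattice norms up to a shift in $l$, because tracing out distant sites changes an operator by at most a constant times the sum of its commutators with their fermion operators. Hence the standard locality estimates hold [10,12]. For number-conserving $A,B$ and every $l$ there are $l',k,C$ such that

$$\|[A,B]\|_{x,l}\le C\,\frac{\|A\|_{x,l'}\|B\|_{y,l'}}{(1+|x-y|)^{l}},\qquad \|\tau_tA\|_{x,l}\le C(1+|t|)^k\|A\|_{x,l'} .\tag{1}$$

Here $\tau_t$ is the Heisenberg evolution generated by an interaction, which may depend on time.

We take three further results from the literature. All are inequalities on the whole Fock space.

**(i) Gap** [8]. $H_0^2\ge\gamma H_0$ with $\gamma=1/25$.

**(ii) Energy descent** ([10], summarized in its Sec. 1.3). There are constants $c_0>0$ and $n_0\ge2$, and local operators $J_y$ that each remove between two and $n_0$ electrons, such that

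$$\int J_y^\dagger J_y\,dy=H_0,\qquad \int J_y^\dagger H_0J_y\,dy\le H_0^2-c_0H_0 .\tag{2}$$

Each $J_y$ removes a pair and partly empties a neighborhood of fixed size. These operators are bounded and have bounded density, so $\int J_yJ_y^\dagger\,dy\le Cq$.

**(iii) Relative bound** ([10], same summary). There is $\mu_0>0$ such that, with $G=H_0+\mu_0(N-\hat N)$, every interaction whose terms all annihilate $\Omega$ satisfies $\pm A\le CG$. The constant depends only on the locality bounds of $A$.

Taking $A=H_0$ in (iii) shows that $G\ge0$. We may decrease $\mu_0$, since the new $G$ dominates a positive multiple of the old one. We fix $\mu_0\le c_0/2n_0$.

A single norm controls the constant in (iii):

$$\pm A\le C\|A\|_l\,G .\tag{3}$$

Otherwise we could pick, for each $l$, an $A^{(l)}$ on some finite sphere with $\|A^{(l)}\|_l\le1$ and with optimal constant larger than $l$. That sequence is bounded in every norm, which contradicts (iii).

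We also use the usual energy filters [13]. Put $\Delta=\gamma/2$. Fix a smooth even function $0\le\phi\le1$, supported in $(-\Delta,\Delta)$ and equal to one on $[-\Delta/2,\Delta/2]$. In an eigenbasis of $H$, with $\omega=E_i-E_j$, define

$$(\mathcal DA)_{ij}=\phi(\omega)A_{ij},\qquad(\mathcal IA)_{ij}=\frac{1-\phi(\omega)}{i\omega}A_{ij}.$$

Both maps integrate $\tau_tA$ against an integrable kernel that decays faster than every power. By (1) they send interactions to interactions, term by term. They satisfy

$$A-\mathcal DA=i[H,\mathcal IA]=\mathcal I\big(i[H,A]\big).\tag{4}$$

If $\Psi$ is the unique ground state of its particle-number sector, with gap at least $\Delta$, then $(\mathcal DA)\Psi=\langle\Psi,A\Psi\rangle\Psi$ for every number-conserving $A$.

The next lemma is the continuation argument of Ref. [10], run for general $W$ and kept on all sectors.

**Lemma 1.** In the $N$-electron sector, $H$ has a unique ground state $\Psi$, with energy $E$ and gap at least $\Delta$. There is a number-conserving unitary $U$, generated by an interaction, such that $\Psi=U\Omega$ and

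$$-\alpha G\le U^\dagger HU-E-H_0\le\alpha G,\qquad \alpha=C|\lambda|\le\tfrac18 .\tag{5}$$

*Proof.* Let $\mathcal D_s,\mathcal I_s$ be the filters of $H_s=H_0+sW$. Set $X_s=\mathcal I_sW$ and solve $\partial_sU_s=-iX_sU_s$ with $U_0=1$. By (4),

$$\partial_s(U_s^\dagger H_sU_s)=U_s^\dagger(\mathcal D_sW)U_s .$$

As long as the gap in the $N$-electron sector is at least $\Delta$, first-order perturbation theory shows that $U_s\Omega$ is the ground state there. Each $U_s^\dagger(\mathcal D_sW_x)U_s$ then has $\Omega$ as an eigenvector. Subtract the eigenvalues, apply (3) and integrate in $s$. This gives (5) at coupling $s$.

In the $N$-electron sector $G=H_0$, so (5) makes the gap at least $7\gamma/8>\Delta$. By continuity in $s$, the argument extends to $s=\lambda$. ∎

*FQHE at finite temperature* — We first count the states of extensive energy. The partition function of the zero modes, with fugacity $z$ per quasi-hole, is

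$$\Xi(z)=\sum_{3n+h=3N}\binom{n+h}{n}z^h .$$

Define $p(z)>0$ by

$$e^{p}-e^{-2p}=z .\tag{6}$$

Then $\Xi e^{-3Np}$ is the probability that a random walk visits $3N$, when its steps are $1$ and $3$ with probabilities $ze^{-p}$ and $e^{-3p}$. This probability has a positive limit by the renewal theorem. Hence

$$\ln\Xi\le3Np(z),\qquad \lim_{q\to\infty}q^{-1}\ln\Xi=p(z).$$

Equation (6) also gives $z/3\le p(z)\le z$ for $0<z\le1$.

**Lemma 2.** For $a>0$ and $b\ge0$,

$$0\le\ln{\rm Tr}\,e^{-aH_0-b(N-\hat N)}-\ln\Xi(e^{-b/3})\le Cq\,e^{n_0b-c_0a}.\tag{7}$$

*Proof.* We combine (2) with the energy-entropy balance argument [14]. Put $M=aH_0-b\hat N$ and $\rho=e^{-M}/{\rm Tr}\,e^{-M}$. In a joint eigenbasis of $H_0$ and $\hat N$, give the pair $(i,j)$ the weight

$$m_{ij}=\rho_i\int|\langle j|J_y|i\rangle|^2dy .$$

By (2), $\sum m_{ij}=\langle H_0\rangle$. Since a jump removes at most $n_0$ electrons, (2) also gives

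$$\sum m_{ij}(M_i-M_j)\ge(c_0a-n_0b)\langle H_0\rangle .$$

Since $\rho_ie^{M_i-M_j}=\rho_j$, we have

$$\sum m_{ij}e^{M_i-M_j}=\Big\langle\int J_yJ_y^\dagger\,dy\Big\rangle\le Cq .$$

Jensen's inequality now yields $\langle H_0\rangle\le Cq\,e^{n_0b-c_0a}$.

The $a$-derivative of the logarithm of the trace in (7) is $-\langle H_0\rangle$, and the trace tends to $\Xi(e^{-b/3})$ as $a\to\infty$. Integrating from $a$ to $\infty$ proves (7). ∎

Now consider the disordered system at chemical potential $\mu$, and put

$$K=H-E+\mu(N-\hat N).$$

The zero-temperature plateau is the interval $I=\{\mu:K\ge0\}$, on which $\Psi$ is a grand-canonical ground state. Let $d$ be the distance from $\mu\in I$ to the nearer end of $I$. We write $\langle\cdot\rangle_T$ for the Gibbs state of $K$, and $\langle\cdot\rangle_0$ for the expectation in $\Psi$.

**Theorem 1.** The plateau $I$ contains $[\alpha\mu_0,\mu_0]$. For $\mu\in I$ and any $T>0$, put $\varepsilon=e^{-cd/T}$. Then the entropy $S$, the particle number and every interaction $A$ obey

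$$S\le Cq\varepsilon,\qquad|\langle\hat N\rangle_T-N|\le Cq\varepsilon,\qquad\int|\langle A_x\rangle_T-\langle A_x\rangle_0|\,dx\le C\|A\|_l\,q\varepsilon .\tag{8}$$

*Proof.* Lemma 1 gives

$$(1-\alpha)H_0+(\mu-\alpha\mu_0)(N-\hat N)\le U^\dagger KU\le(1+\alpha)H_0+(\mu+\alpha\mu_0)(N-\hat N).\tag{9}$$

With $\theta=\mu/\mu_0-\alpha$, the left side equals $\theta G+(1-\alpha-\theta)H_0$. It is nonnegative for $\alpha\mu_0\le\mu\le\mu_0$, which proves the first claim. At $\mu=\mu_0$ it equals $(1-\alpha)G$.

Testing $K\ge0$ on the empty and the filled Landau level shows that $|I|\le C$. Any $\mu\in I$ is a convex combination of $\mu_0$ and an end of $I$, with weight at least $d/|I|$ on $\mu_0$. Since $K$ is affine in $\mu$,

$$K\ge c\,d\,\tilde G,\qquad\tilde G=UGU^\dagger .\tag{10}$$

Let $L(\beta)=\ln{\rm Tr}\,e^{-\beta K}$. It is nonnegative because $K\Psi=0$. Use (10) and Lemma 2 with $a=c\beta d$ and $b=a\mu_0$, so that $n_0b-c_0a\le-c_0a/2$. After decreasing $c$, we obtain

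$$L(\beta)\le Cq\,e^{-c\beta d}.$$

Convexity of $L$ gives $\beta\langle K\rangle_T\le2L(\beta/2)$. This bounds $S=L+\beta\langle K\rangle_T$. With (10) it also gives

$$\langle\tilde G\rangle_T\le Cq\varepsilon\tag{11}$$

when $\beta d\ge1$. When $\beta d<1$, (11) follows from $\|G\|\le Cq$.

The Gibbs state commutes with $H$, so $\langle A_x\rangle_T=\langle\mathcal DA_x\rangle_T$. The operators

$$\pm U^\dagger\big(\mathcal DA_x-\langle A_x\rangle_0\big)U$$

annihilate $\Omega$, and by (1) they are the terms of an interaction. Choose the sign at $x$ to be that of $\langle A_x\rangle_T-\langle A_x\rangle_0$. Then (3) and (11) give the last inequality in (8). The choice $A=\hat N$ gives the second. ∎

The same proof applies to the canonical ensemble of $N$ electrons, with $d$ replaced by a constant, because the canonical trace is part of the grand-canonical trace at $\mu=\mu_0/2$.

Theorem 1 also controls the Středa coefficient [15]. For two fluxes $q<q'$ whose plateaus both contain $\mu$ at distance at least $d$ from their ends,

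$$\frac{\langle\hat N\rangle_{T,q'}-\langle\hat N\rangle_{T,q}}{q'-q}=\frac13+O\Big(\frac{q'\varepsilon}{q'-q}\Big).$$

We turn to transport. Let $f$ and $g$ be Cartesian components of the unit normal $\mathbf n$, and let $\chi$ be a smooth real function of $\mathbf n$. For an interaction $A$, write $A^\chi=\int\chi(x)A_x\,dx$.

The operators $Q_f$ and $Q_g$ are components of the angular momentum divided by $q/2+1$. Therefore $Q_f\Omega=Q_g\Omega=0$ and

$$i[Q_g,Q_f]=Q_v,\qquad v=\big(1+O(1/q)\big)\,\mathbf n\cdot(\nabla g\times\nabla f).$$

Here $v$ is $1/q$ times a bounded linear function of $\mathbf n$, and the orientation is fixed by the direction of the magnetic field.

Switch on a uniform electric field by adding $\mathcal Ee^{\eta t}Q_g$ to $H$. The current $\int\chi\,\mathbf j\cdot\nabla f\,dx$ is defined by weighting the local contributions to $dQ_f/dt$ with $\chi$. It equals

$$\mathcal J+\mathcal Ee^{\eta t}Q_{\chi v},\qquad \mathcal J=i[H^\chi,Q_f].$$

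The second term is the $\mathbf E\times\mathbf B$ drift. The operator $\mathcal J$ contains the currents caused by the impurities and the interactions. Kubo's formula for the coefficient of $\mathcal E$ at $t=0$ is

$$\Sigma_T(\eta)=\langle Q_{\chi v}\rangle_T+i\int_0^\infty e^{-\eta t}\big\langle[Q_g,\tau_t\mathcal J]\big\rangle_T\,dt ,\tag{12}$$

where from now on $\tau_t$ is generated by $H$.

**Theorem 2.** For $\mu\in I$, $T>0$ and $0<\eta\le1$,

$$\Big|\Sigma_T(\eta)-\frac1{6\pi}\int\chi\,\mathbf n\cdot(\nabla g\times\nabla f)\,dx\Big|\le C\big(\eta+\eta^{-k}\varepsilon+R^{-1}\big).\tag{13}$$

The integral in (13) does not depend on $q$, and the fields $\chi\nabla f$ span all smooth vector fields. So (13) states that $\sigma_{xy}=1/6\pi=e^2/3h$ and $\sigma_{xx}=0$ in every macroscopic region, up to the stated error. For $\eta=\varepsilon^{1/(k+1)}$ and $R\to\infty$, the error is at most $Ce^{-c'd/T}$ with $c'>0$.

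*Proof.* Say that an interaction has *order* $j$ if all its norms are $O(R^{-j})$. Write $\simeq$ for equality up to $O(1/R)$ in norm. We need two facts.

First, a commutator with $Q_u$ raises the order by one when $u$ is a fixed smooth function of $\mathbf n$. Indeed $A_x$ commutes with $\hat N$, so

$$[A_x,Q_u]=\frac{q+1}{2\pi q}\int\big(u(y)-u(x)\big)[A_x,n_y]\,dy .$$

Now use (1) and $|u(y)-u(x)|\le C|x-y|/R$.

Second, if $A$ and $B$ have order one, then

$$[A^\chi,B]-[A,B^\chi]=\iint\big(\chi(x)-\chi(y)\big)[A_x,B_y]\,dx\,dy\simeq0 ,\tag{14}$$

because the double integral is $O(R^2\cdot R^{-1}\cdot R^{-2})$.

*Step 1: the thermal correction.* The interaction $\mathcal J$ has order one. Hence $i[Q_g,\tau_t\mathcal J]$ has norms at most $C(1+t)^kR^{-2}$. The drift term $Q_{\chi v}$ has order two. Since $q=2R^2$, Theorem 1 gives

$$|\Sigma_T(\eta)-\Sigma_0(\eta)|\le C\eta^{-k}\varepsilon .$$

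It remains to evaluate (12) in the state $\Psi$.

*Step 2: the drift term.* For smooth $u$, put $D_u(s)=U_s^\dagger Q_uU_s-Q_u$. Its local terms are

$$D_{u,x}(s)=\int_0^sU_r^\dagger\,i[X_{r,x},Q_u]\,U_r\,dr ,$$

so it has order one. Since $v=O(1/q)$, it follows that $U^\dagger Q_{\chi v}U\simeq Q_{\chi v}$. In the state $\Omega$ the density is uniform. Thus

$$\langle Q_{\chi v}\rangle_0\simeq\frac N{2\pi q}\int\chi v\,dx\simeq\frac1{6\pi}\int\chi\,\mathbf n\cdot(\nabla g\times\nabla f)\,dx .$$

*Step 3: the limit $\eta\to0$.* The time integral in (12) multiplies the matrix elements of $\mathcal J$ by $1/(\eta-i\omega)$. In the ground-state commutator only frequencies $|\omega|\ge\Delta$ contribute, so we may insert a factor $1-\phi(\omega)$.

The resulting multiplier differs from that of $-\mathcal I$ by

$$\frac{\eta\,(1-\phi(\omega))}{i\omega(\eta-i\omega)} .$$

This function and all its derivatives are $O(\eta)$ in $L^1$. Its time kernel is therefore $O(\eta)$ and decays faster than every power. Also $\|[Q_g,\tau_t\mathcal J]\|\le C(1+|t|)^k$. Hence the second term of (12) equals

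$$i\big\langle[F^\chi,Q_g]\big\rangle_0+O(\eta),\qquad F_x=\mathcal I\big(i[H_x,Q_f]\big).$$

The interaction $F$ has order one. By (4), $Q_f-F=\mathcal DQ_f$, which has $\Psi$ as an eigenvector.

*Step 4: the remaining commutator vanishes.* This step adapts the invariance of the Hall conductance under local unitaries [16]. For $u=f,g$, let $F_u'=UD_u(\lambda)U^\dagger$. Then $Q_u-F'_u=UQ_uU^\dagger$ annihilates $\Psi$. Consequently $\Psi$ is also an eigenvector of $F-F_f'$.

A commutator with a Hermitian operator has zero mean in an eigenvector of that operator. Using this fact and (14),

$$\langle[F^\chi,Q_g]\rangle_0=\langle[F^\chi,F_g']\rangle_0\simeq\langle[F,F_g'^{\,\chi}]\rangle_0=\langle[F_f',F_g'^{\,\chi}]\rangle_0=\langle\Omega,[D_f,D_g^\chi]\,\Omega\rangle .$$

Since $Q_f\Omega=Q_g\Omega=0$, the last expression is the mean in $\Omega$ of $Y(\lambda)$, where

$$Y(s)=[D_f^\chi,Q_g]+[Q_f,D_g^\chi]+[D_f,D_g^\chi].$$

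Differentiate in $s$ and apply (14) to the term $[\dot D_f,D_g^\chi]$. The Jacobi identity then gives

$$\dot Y\simeq[\dot D_f^\chi,Q_g+D_g]+[Q_f+D_f,\dot D_g^\chi]=U_s^\dagger\,i\big[X_s^\chi,[Q_f,Q_g]\big]U_s .$$

Because $[Q_f,Q_g]=iQ_v$, the right side has order three, and so its norm is $O(1/R)$. Since $Y(0)=0$, we conclude that $Y(\lambda)\simeq0$. Together with Steps 1–3, this proves (13). ∎

We next identify the thermal carriers. Put

$$P=q^{-1}\ln{\rm Tr}\,e^{-K/T},\qquad\nu=\langle\hat N\rangle_T/q,\qquad z_\pm=e^{-(\mu\pm\alpha\mu_0)/3T}.$$

**Theorem 3.** The following bounds hold up to terms that vanish as $q\to\infty$ at fixed $T$ and $\mu$. For $\alpha\mu_0\le\mu\le\mu_0$,

$$p(z_+)\le P\le p(z_-)+Ce^{-c_0/4T}.\tag{15}$$

For $T$ below a fixed constant and $\alpha\mu_0+T\le\mu\le\mu_0/2$,

$$c\,e^{-(\mu/3+C|\lambda|)/T}\le\tfrac13-\nu\le C\,e^{-(\mu/3-C|\lambda|)/T}.\tag{16}$$

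*Proof.* Apply Lemma 2 to both sides of (9). For the upper bound on $P$, use $(1-\alpha)c_0-n_0\mu\ge c_0/4$. This proves (15).

Since $\mu\le c_0/4$, (15) implies $z_+/3\le P\le C_1z_-$ for some constant $C_1\ge1$. The function $P$ is nonnegative and convex in $\mu$, and $\frac13-\nu=-T\partial_\mu P-1/q$. A backward difference with step $T$ gives

$$\tfrac13-\nu\le P(\mu-T)\le Cz_- .$$

For the lower bound take $\delta=2\alpha\mu_0+3T\ln(6C_1)$. Then $\mu+\delta\le\mu_0$ for small $T$, and $P(\mu+\delta)\le z_+(\mu)/6$. A forward difference gives

$$\tfrac13-\nu\ge\frac T\delta\big(P(\mu)-P(\mu+\delta)\big)\ge\frac{Tz_+}{6\delta}.$$

Finally $T/\delta\ge ce^{-|\lambda|/T}$, which proves (16). ∎

The activation energy is thus $\mu/3+O(\lambda)$. This is the Arrhenius law of carriers with charge $e/3$. The lower bound in (16) shows that the exponential form of the error in Theorem 1 cannot be improved.

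With $y=e^{3p}$, Eq. (6) reads $y-1=zy^{2/3}$. This is the Haldane–Wu equation of state [3] for $q/3$ one-particle levels and exclusion parameter $1/3$. So (15) places the interacting, disordered system between two ideal quasi-hole gases whose chemical potentials differ by $O(\lambda)$.

For $|\lambda|\le T$ and $z=e^{-\mu/3T}$ it gives

$$3P=z+\Big(\frac12-\frac13\Big)z^2+O\big(z^3+z|\lambda|/T\big).$$

The statistics appears in the second coefficient, which is resolved when $|\lambda|/T\ll z$.

*Collective Excitations* — Let $A$ be any interaction used as a probe. For instance, $A=Q_u$ with $|u|\le1$ may be a density wave of any wavelength. With $\rho_i$ the Gibbs weights, its absorption spectrum per flux quantum is

$$\Gamma_T(\omega)=\frac1q\sum_{i,j}(\rho_i-\rho_j)|A_{ij}|^2\,\delta(\omega-E_j+E_i).$$

We write $\Gamma_0$ for the same expression in the state $\Psi$.

**Theorem 4.** Let $\mu\in I$. For every Schwartz function $w$, with $\hat w(\omega)=\int w(t)e^{-i\omega t}dt$,

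$$\Big|\int\hat w\,(\Gamma_T-\Gamma_0)\,d\omega\Big|\le C\varepsilon\int|w(t)|(1+|t|)^k\,dt .\tag{17}$$

Moreover, the total oscillator strength at low frequency obeys

$$0\le\int_{|\omega|\le\Delta/2}\omega\,\Gamma_T(\omega)\,d\omega\le C\varepsilon .\tag{18}$$

*Proof.* We have

$$\int e^{-i\omega t}\,\Gamma_T\,d\omega=q^{-1}\langle[\tau_tA,A]\rangle_T .$$

By (1), $i[\tau_tA,A]$ is an interaction with norms at most $C(1+|t|)^k$. Apply Theorem 1 and integrate against $w$ to obtain (17).

For (18), take $\hat w=\omega\phi(\omega)$. Its integral against $\Gamma_0$ vanishes because of the gap. Since $A$ conserves particle number, $\omega\Gamma_T\ge0$, and (18) follows. ∎

A smooth window of width $\eta\le1$, centered at any frequency, makes the right side of (17) at most $C\eta^{-k}\varepsilon$. The magnetoroton spectrum [17] is therefore unchanged at low temperature, up to exponentially small errors, unless it is probed with exponentially fine resolution. Thermally induced branches such as those of Ref. [2] are not excluded. Their weight inside the gap is bounded by (18), with or without impurities.

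*Summary* — For Haldane's Hamiltonian with weak impurities and weak short-range corrections, the whole $\nu=1/3$ plateau persists at $T>0$ with exponentially small errors, uniformly in the area. The Středa and Kubo coefficients are quantized to this accuracy, and the dominant carriers on the lower part of the plateau are quasi-holes of charge $e/3$.

The results have the following limits. They rest on inputs (i)–(iii) from the preprints [8,10], and the constants are not explicit. The plateau is a range of chemical potential. A plateau in the filling factor would also require localization of the quasi-holes. Theorem 2 reaches exponentially small switching rates, but not the strict limit $\eta\to0$ at fixed $T$. That limit, the unscreened Coulomb interaction and other fractions are not treated here.

**References**

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] L. Zhang, *Finite Temperature Fractional Quantum Hall Effect*, arXiv:cond-mat/9409075.

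[3] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu, *ibid.* **73**, 922 (1994); A. Dasnières de Veigy and S. Ouvry, *ibid.* **72**, 600 (1994).

[4] *Exclusonic Quasiparticles and Thermodynamics of Fractional Quantum Hall Liquids*, arXiv:cond-mat/9706030.

[5] *Virial Expansions, Exclusion Statistics, and the Fractional Quantum Hall Effect*, arXiv:cond-mat/9701178.

[6] K. Huang, S. Das Sarma and X. Li, arXiv:2604.10642.

[7] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[8] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, 24 September 2026, github.com/openai/math.

[9] Q. Gao, arXiv:2610.12700.

[10] OpenAI, *Uniform Stability of the Spherical Laughlin Gap*, preprint, 5 October 2026, github.com/openai/math.

[11] S. Bachmann, S. Schraven, J. Shapiro and S. Warzel, arXiv:2608.27767.

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); T. Matsuta, T. Koma and S. Nakamura, Ann. Henri Poincaré **18**, 519 (2017); B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

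[13] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[14] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); M. Fannes and A. Verbeure, *ibid.* **55**, 125 (1977).

[15] P. Středa, J. Phys. C **15**, L717 (1982).

[16] S. Bachmann, A. Bols, W. De Roeck and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020); A. Kapustin and N. Sopenko, J. Math. Phys. **61**, 101901 (2020).

[17] S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. Lett. **54**, 581 (1985).
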